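# Optimal dynamic prices exist in every multi-demand market

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts prices on indivisible items and may update them between the arrivals of buyers. The buyers come in an unknown order and break ties arbitrarily. We prove that if the buyers have multi-demand valuations, the seller can always guarantee maximum social welfare, with prices computable in polynomial time. There is no restriction on the number of buyers, their demands, or the supply. This was previously known for at most four buyers and for demands at most three. The proof also allows each buyer a concave term in the size of her bundle, and allows one buyer to have an arbitrary gross substitutes valuation.

## 1. Introduction

### The model

A market has a set $S$ of $m$ items and a finite set $T$ of buyers. Buyer $t$ has a monotone valuation $v_t:2^S\to\mathbb R$ with $v_t(\emptyset)=0$, known to the seller. An *allocation* is a family $(X_t)_{t\in T}$ of disjoint, possibly empty, bundles. It is *optimal* if it maximizes the welfare $\sum_t v_t(X_t)$. At prices $p$, buyer $t$ *demands* the bundles in
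$$D_t(p)=\operatorname*{argmax}_{X\subseteq S}\,\bigl(v_t(X)-p(X)\bigr),\qquad\text{where } p(X)=\sum_{s\in X}p(s).$$

In a *dynamic pricing scheme*, the seller prices the remaining items. Then an arbitrary remaining buyer arrives, takes an arbitrary demanded bundle and leaves, and the process repeats. The scheme is *optimal* if the final allocation is always optimal.

A bundle is *feasible for $t$* if some optimal allocation gives exactly that bundle to $t$. Call a positive price vector *safe* if every bundle demanded by any buyer is feasible for her. If $X$ is feasible for $t$, the optimal welfare equals $v_t(X)$ plus the optimal welfare of the market without $t$ and $X$. Hence posting safe prices for the remaining market in every round is an optimal scheme.

A valuation is *multi-demand* if, for some item values $w\ge0$ and some integer $b$ (the *demand*),
$$v(X)=\max\{w(Y):Y\subseteq X,\ |Y|\le b\}.$$

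### Previous results

Cohen-Addad, Eden, Feldman and Fiat [4] introduced the model and asked whether every market with gross substitutes valuations has an optimal scheme. For multi-demand markets, optimal schemes were known in these cases:

- all demands equal one, or item values depend only on the item [4];
- there are at most three buyers (Berger, Eden and Feldman [3]);
- all demands are at most two, under the assumption (OPT) that every optimal allocation fills every buyer's demand (Bérczi, Bérczi-Kovács and Szögi [1]);
- there are at most four buyers, or all demands are at most three, or there are at most two optimal allocations (Pashkovich and Xie [14]).

The general multi-demand case is stated as an open problem in [1] and [14]. The paper [1] also asks about markets in which total demand exceeds supply. Kalichman [9] studies such shortages and describes barriers to extending the earlier techniques to larger demands.

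Outside the multi-demand class, optimal schemes are known for identical items with submodular valuations [5], for gross substitutes markets with a unique optimal allocation [4], and for two buyers with certain matroid rank valuations [2].

### New results

**Theorem 1.** *Every multi-demand market has an optimal dynamic pricing scheme. For rational item values, the prices can be computed in polynomial time.*

Assumption (OPT) is not needed, so this answers both open questions of [1].

We prove a more general statement. Call a valuation *additive–concave* if
$$v(X)=\max\{w(Y)+\gamma_1+\dots+\gamma_{|Y|}:\ Y\subseteq X,\ |Y|\le b\}$$
for some $w:S\to\mathbb R$, an integer $b\ge0$, and reals $\gamma_1\ge\dots\ge\gamma_b$. Taking $\gamma=0$ gives the multi-demand valuations. Taking $w=0$ gives the symmetric submodular valuations of [5].

**Theorem 2.** *Suppose that the buyers are divided into ordinary buyers, with additive–concave valuations, and exceptional buyers, with arbitrary gross substitutes valuations. Suppose that no item $s$ has $v_t(\{s\})>0$ for two exceptional buyers $t$. Then there is a safe price vector at which every buyer demands exactly one bundle. For integer valuations given by value oracles, it can be computed in polynomial time.*

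The hypothesis is preserved when buyers and items are removed, so these markets have optimal schemes. Theorem 1 is a special case, after clearing denominators for the algorithmic claim.

As in [1, 14], we break ties by perturbing Walrasian prices. The new ingredient is that the perturbation can be built greedily. If every possible next step were vetoed by some buyer, we would choose an optimal allocation that gives as many items as possible to the buyers who veto them, and then improve it along a cycle. Exchange cycles of this kind are standard in matroid intersection, and were used for pricing, with a different extremal choice, in [2].

Section 2 presents the idea in its simplest form. Sections 3–6 prove Theorem 2 and do not depend on Section 2.

## 2. Adequate orderings always exist

Let $G=(S,T;E)$ be a bipartite graph with neighbourhoods $N(t)$, and let $b:T\to\mathbb Z_{>0}$. A *factor* is a partition $(F_t)_{t\in T}$ of $S$ with $F_t\subseteq N(t)$ and $|F_t|=b(t)$. An ordering of $S$ is *adequate* if, for every $t$, some factor gives $t$ her first $b(t)$ neighbours.

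Under (OPT), the pricing problem is reduced in [1, §3.2] to finding an adequate ordering. The main theorem of [1] constructs one for $b\equiv2$.

**Theorem 3.** *For every $b$, every bipartite graph with a factor has an adequate ordering.*

*Proof.* Call a set *extendable for $t$* if it is contained in $F_t$ for some factor. Consider the transversal matroid of item sets that can be assigned to adjacent buyers in $T-t$ within their capacities. It has rank $|S|-b(t)$. The bundles that $t$ receives in factors are exactly the bases of its dual that lie in $N(t)$. So the extendable sets for $t$ are the independent sets of a matroid of rank $b(t)$.

We build the ordering from the front. Let $Q$ be the set of items listed so far, and call $t$ *open* if $|Q\cap N(t)|<b(t)$. We maintain that, for every $t$, the first $\min\{b(t),|Q\cap N(t)|\}$ listed neighbours of $t$ form an extendable set for $t$.

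Suppose that $Q\ne S$ and no item can be appended. Then each $s\in S\setminus Q$ has an open neighbour $t=\varphi(s)$ for whom $(Q\cap N(t))+s$ is not extendable. Choose a factor $(F_t)$ that maximizes the number of items $s\in S\setminus Q$ with $s\in F_{\varphi(s)}$.

For each open $t$, matroid augmentation gives $s_t\in F_t\setminus Q$ such that $(Q\cap N(t))+s_t$ is extendable for $t$. Thus $\varphi(s_t)\neq t$. The map $t\mapsto\varphi(s_t)$ on the nonempty set of open buyers has a cycle. Let each $t$ on this cycle pass $s_t$ to $\varphi(s_t)$. The result is a factor that contradicts the choice of $(F_t)$. ∎

Without (OPT), prices must also control how many items a buyer takes. To handle this we will add one more kind of step, a small rise in all prices.

## 3. Preliminaries

A valuation is *gross substitutes* (GS) if, whenever $p\le q$ and $X$ is demanded at $p$, some bundle demanded at $q$ contains $\{s\in X:p(s)=q(s)\}$ [10]. The *convolution* of several valuations assigns to $X$ the maximum welfare they can achieve using the items of $X$. We write $W$ for the convolution of all valuations in the market. Parts of a partition may be empty.

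A nonempty family $\mathcal G\subseteq2^S$ is a *g-matroid* (an M$^\natural$-convex family) if it satisfies the following *exchange axiom*. For all $X,Y\in\mathcal G$ and $x\in X\setminus Y$, at least one of these holds:

- (i) $X-x\in\mathcal G$ and $Y+x\in\mathcal G$;
- (ii) for some $y\in Y\setminus X$, both $X-x+y\in\mathcal G$ and $Y+x-y\in\mathcal G$.

Directly from the axiom, the complements of the members of a g-matroid form a g-matroid. So does $\{X\in\mathcal G:C\subseteq X\subseteq E\}$ whenever it is nonempty.

We use five standard facts.

**(F1)** A GS valuation is submodular, and its demanded bundles at any prices form a g-matroid [7, 8, 12].

**(F2)** Unit-demand valuations are GS. The class GS is closed under restriction, positive scaling, adding a nonnegative additive function, and convolution [11, 12].

**(F3)** In a GS market, $\pi(s)=W(S)-W(S-s)$ is a Walrasian price vector [8]. That is, some allocation $(X_t)$ has $X_t\in D_t(\pi)$ for all $t$ and allocates every item of positive price.

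**(F4)** Let $\mathcal A_t$ $(t\in T)$ be g-matroids on $S$, and identify sets with their incidence vectors. Then the polytope
$$\Bigl\{(x_t)_{t\in T}:\ x_t\in\operatorname{conv}\mathcal A_t,\ \sum_t x_t=\mathbf 1\Bigr\}$$
has integral vertices. This is the intersection theorem for integral generalized polymatroids [6], applied to $\prod_t\operatorname{conv}\mathcal A_t$ and the base polytope of a partition matroid on $T\times S$.

**(F5)** For integer GS valuations given by value oracles, an optimal allocation can be found in polynomial time. So can a demanded bundle at given rational prices. See [13].

An additive–concave valuation is the convolution of $b$ unit-demand valuations, the $j$-th having item values $\max\{0,w(s)+\gamma_j\}$. It is therefore GS.

**Lemma 4.** *Let $X,Y$ be members of a g-matroid $\mathcal G$ with $|X|<|Y|$. Then:*

*(a) $X+y\in\mathcal G$ for some $y\in Y\setminus X$;*

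*(b) $Y-y\in\mathcal G$ for some $y\in Y\setminus X$.*

*Proof.* Among the sets $Z\in\mathcal G$ with $Z\subseteq X\cup Y$ and $|Z|>|X|$, choose one that minimizes $|Z\setminus X|$. Take $y\in Z\setminus X$ and apply the exchange axiom to $Z,X,y$. Alternative (ii) contradicts the choice of $Z$, so $X+y\in\mathcal G$. Part (b) follows by taking complements. ∎

## 4. Reductions and structure

**One exceptional buyer.** For an exceptional buyer $t$, let $S_t=\{s:v_t(\{s\})>0\}$. These sets are disjoint, and $v_t(X)=v_t(X\cap S_t)$ by monotonicity and submodularity. Replace all exceptional buyers by a single buyer $0$ whose valuation is their convolution,
$$v_0(X)=\sum_{t\text{ exceptional}}v_t(X\cap S_t).$$
If there are none, put $v_0=0$. This valuation is GS, and the optimal welfare is unchanged.

At positive prices, the bundles demanded by $0$ are exactly the unions of one demanded bundle $X_t\subseteq S_t$ for each exceptional $t$. Splitting the bundle of $0$ along the sets $S_t$ turns an optimal allocation of the new market into an optimal allocation of the old one. It therefore suffices to prove Theorem 2 when $0$ is the only exceptional buyer.

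**Positive Walrasian prices.** Following [1], choose an inclusionwise minimal $S'\subseteq S$ with $W(S')=W(S)$. Give every other item the price $1+\max_t v_t(S)$, so that it lies in no demanded bundle. Optimal allocations of $S'$ are optimal for $S$. We may thus assume that $S'=S$, and also that $S\neq\emptyset$. The vector $\pi$ of (F3) is then strictly positive. Put $\mathcal D_t=D_t(\pi)$.

**Lemma 5.** *An allocation $(X_t)$ is optimal if and only if it partitions $S$ and $X_t\in\mathcal D_t$ for all $t$.*

*Proof.* Let $U_t$ be the maximum utility of $t$ at $\pi$. Then
$$\sum_t v_t(X_t)=\sum_t\bigl(v_t(X_t)-\pi(X_t)\bigr)+\pi\Bigl(\bigcup_tX_t\Bigr)\le\sum_tU_t+\pi(S).$$
Since $\pi>0$, equality holds exactly under the stated conditions. By (F3), some allocation attains it. ∎

**Lemma 6.** *For each ordinary buyer $t$ there are sets $C_t\subseteq E_t$ and integers $\ell_t\le u_t$ such that*
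$$\mathcal D_t=\{X:\ C_t\subseteq X\subseteq E_t,\ \ell_t\le|X|\le u_t\}.$$

*Proof.* We drop the index $t$ and put $c=w-\pi$. Since $\pi>0$, the demanded bundles are exactly the maximizers of $c(X)+\gamma_1+\dots+\gamma_{|X|}$ subject to $|X|\le b$.

List the values of $c$ as $c_1\ge\dots\ge c_m$. Among sets of size $j\le\min\{b,m\}$, the maximum is $h(j)=\sum_{i\le j}(c_i+\gamma_i)$. It is attained exactly by the sets of $j$ items of largest $c$-value, with ties broken in any way. As $h$ is concave, its maximizers form an interval $[\ell,u]$ of integers.

If $u=0$, take $C=E=\emptyset$. Otherwise let $C=\{s:c(s)>c_u\}$ and $E=\{s:c(s)\ge c_u\}$, so that $|C|<u\le|E|$. For $\ell<j\le u$ we have $c_j+\gamma_j=0$. Both sequences are nonincreasing, so $c_j=c_u$ for these $j$. Hence $|C|\le\ell$. For each $j\in[\ell,u]$, the best sets of size $j$ are therefore exactly those between $C$ and $E$. ∎

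Let $\mathcal F_t\subseteq\mathcal D_t$ be the family of feasible bundles of $t$, and let $\mu_t$ be the minimum size of a feasible bundle. Say that $B\in\mathcal F_t$ *certifies* a set $P$ for $t$ if
$$P\subseteq B,\quad\text{and either } B=P\text{ or }|B|=\mu_t .$$
Such a $B$ has size $\max\{|P|,\mu_t\}$. It also certifies every set between $P$ and $B$.

**Lemma 7.** *Let $t$ be ordinary, and suppose that $P$ has a certificate for $t$. If $F\in\mathcal F_t$ and $|F|>|P|$, then $P+s$ has a certificate for $t$ for some $s\in F\setminus P$.*

*Proof.* Let $V$ be the convolution of the valuations of the buyers $r\ne t$. Let $\mathcal U$ be the family of sets that can be partitioned into bundles $X_r\in\mathcal D_r$ $(r\ne t)$. It is nonempty by Lemma 5. As in the proof of that lemma, $V(X)-\pi(X)\le\sum_{r\ne t}U_r$, with equality exactly when $X\in\mathcal U$. So $\mathcal U$ is the demand family of $V$ at $\pi$, and it is a g-matroid by (F1) and (F2). Hence
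$$\mathcal G=\{X:\ C_t\subseteq X\subseteq E_t,\ S\setminus X\in\mathcal U\}$$
is a g-matroid. By Lemmas 5 and 6, $\mathcal F_t=\{X\in\mathcal G:\ell_t\le|X|\le u_t\}$.

Let $B$ certify $P$. If $B=P$, Lemma 4(a) gives $s\in F\setminus P$ with $P+s\in\mathcal G$. The size of $P+s$ lies between $|P|$ and $|F|$, so this set is feasible and certifies itself.

Otherwise $|B|=\mu_t\le|F|$, and we can choose $x\in B\setminus P$. If $x\in F$, then $B$ certifies $P+x$ and we are done. If $x\notin F$, apply the exchange axiom to $B,F,x$. Alternative (ii) gives $s\in F\setminus B$ with $B-x+s\in\mathcal G$. Alternative (i) gives $B-x\in\mathcal G$, and then Lemma 4(a), applied to $B-x$ and $F$, again gives such an $s$. The set $B-x+s$ has size $\mu_t$, so it is feasible and certifies $P+s$. ∎

## 5. Constructing safe prices

### Moves and states

There are $m+1$ *moves*. For an item $s$, move $s$ lowers the price of $s$ slightly. Move $\uparrow$ raises all prices by the same small amount. If the change is small enough, prices stay positive and each buyer's demand family $\mathcal C$ is replaced by
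$$\mathcal C^{s}=\begin{cases}\{X\in\mathcal C:s\in X\}&\text{if this family is nonempty,}\\ \mathcal C&\text{otherwise,}\end{cases}$$
or, respectively, by
$$\mathcal C^{\uparrow}=\{X\in\mathcal C:X\text{ has minimum size in }\mathcal C\}.$$

A *state* is a tuple $(\mathcal C_t)_{t\in T}$ obtained from $(\mathcal D_t)_{t\in T}$ by a finite sequence of moves. It consists of the demand families at some positive price vector, so each $\mathcal C_t$ is a g-matroid.

Let $P_t=\bigcap_{X\in\mathcal C_t}X$ be the *core* of $t$, and let $k_t=\max_{X\in\mathcal C_t}|X|$. Then
$$\mathcal C_t=\{X\in\mathcal D_t:\ P_t\subseteq X,\ |X|\le k_t\}.\tag{1}$$
Indeed, by induction on the number of moves, $\mathcal C_t=\{X\in\mathcal D_t:Q\subseteq X,\ |X|\le k\}$ for some $Q$ and $k$. Since $Q\subseteq P_t$ and $k_t\le k$, equation (1) follows.

Our invariant is the existence of witnesses:

- A *witness for buyer $0$* is a feasible member of $\mathcal C_0$.
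- A *witness for an ordinary buyer $t$* is a member of $\mathcal C_t$ that certifies $P_t$.

A state is *sound* if every buyer has a witness. The initial state is sound, because for each buyer a feasible bundle of minimum size is a witness.

Fix a sound state. A move $a$ *affects* $t$ if $\mathcal C_t^a\ne\mathcal C_t$, and it is *effective* if it affects some buyer. Thus move $s$ affects $t$ exactly when $s$ lies in some but not all members of $\mathcal C_t$. Move $\uparrow$ affects $t$ exactly when $\mathcal C_t$ has members of different sizes.

Buyer $t$ *vetoes* a move if she has no witness after it. Only an affected buyer can veto. Buyer $t$ *accepts* an item $s$ if move $s$ affects her and she does not veto it.

**Lemma 8.** *In a sound state, let $t$ be an ordinary buyer with $|\mathcal C_t|\ge2$, and let $F\in\mathcal F_t$.*

*(a) If $|F|>|P_t|$, then $t$ accepts some item of $F\setminus P_t$.*

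*(b) If $|F|\le|P_t|$, then $|F|<u_t$ and $\uparrow$ is effective.*

*(c) If $t$ vetoes $\uparrow$, then $|F|>\max\{|P_t|,\ell_t\}$.*

Note that $F$ need not belong to $\mathcal C_t$.

*Proof.* Since $\mathcal C_t$ has at least two members, $|P_t|<k_t\le u_t$. Let $B$ be a witness for $t$. Then $\mu_t\le|B|\le k_t$.

(a) Lemma 7 gives $s\in F\setminus P_t$ and a certificate $B'$ of $P_t+s$. Its size is $\max\{|P_t|+1,\mu_t\}\le k_t$, so $B'\in\mathcal C_t$ by (1). Hence move $s$ affects $t$, and $B'\in\mathcal C_t^s$. The new core lies between $P_t+s$ and $B'$, so $B'$ is a witness after the move.

(b) We have $|F|\le|P_t|<u_t$. Also $\mu_t\le|F|\le|P_t|$, which forces $B=P_t$. So $\mathcal C_t$ has members of the different sizes $|P_t|$ and $k_t$.

(c) If $B$ had minimum size in $\mathcal C_t$, it would remain a witness after $\uparrow$. So some $X\in\mathcal C_t$ is smaller than $B$. Then $B\ne P_t$, and
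$$|F|\ge\mu_t=|B|>|X|\ge\max\{|P_t|,\ell_t\}.\qquad∎$$

### The key step

**Proposition 9.** *In a sound state in which some $\mathcal C_t$ has at least two members, some effective move is vetoed by nobody.*

*Proof.* Suppose not. For every effective move $a$, choose a buyer $\varphi(a)$ who vetoes it. Let $L$ be the set of items whose moves are effective.

**Step 1: an extremal allocation.** Put $\mathcal A_0=\mathcal C_0$, and put $\mathcal A_t=\mathcal D_t$ for ordinary $t$. Consider the partitions $(F_t)$ of $S$ with $F_t\in\mathcal A_t$ for all $t$. By Lemma 5, all of them are optimal allocations, and one exists because buyer $0$ has a witness. Choose one that maximizes the *score*
$$\bigl|\{s\in L:\ s\in F_{\varphi(s)}\}\bigr| .$$
Call an item $s$ *misplaced* if $s\in L$ and $s\notin F_{\varphi(s)}$.

If $t$ accepts $s$, then $s\in L$ and $\varphi(s)\neq t$. Therefore
$$\text{every item of }F_t\text{ that }t\text{ accepts is misplaced.}\tag{2}$$
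Buyer $0$ accepts every $s\in F_0\setminus P_0$, since move $s$ affects her and $F_0$ is a witness after it. Therefore
$$\text{every item of }F_0\setminus P_0\text{ is misplaced.}\tag{3}$$

**Step 2: an exchange digraph.** The vertices of a digraph $H$ are the misplaced items, together with $\uparrow$ if it is effective. For distinct vertices, there is an arc

- $s\to s'$ if $s'\in F_t$ and $F_t+s-s'\in\mathcal A_t$, where $t=\varphi(s)$;
- $s\to{\uparrow}$ if $F_t+s\in\mathcal A_t$, where $t=\varphi(s)$;
- ${\uparrow}\to s'$ if $s'\in F_t$ and $F_t-s'\in\mathcal A_t$, where $t=\varphi(\uparrow)$.

We check that $H$ has a vertex. This is clear if $\uparrow$ is effective, so suppose it is not, and take $t$ with $|\mathcal C_t|\ge2$. If $t=0$, all members of $\mathcal C_0$ have the same size. Then $F_0\ne P_0$, and (3) gives a misplaced item. If $t$ is ordinary, Lemma 8(b) shows that $|F_t|>|P_t|$. Then Lemma 8(a) and (2) give a misplaced item.

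**Step 3: every vertex has an outgoing arc.** Let $a$ be a vertex and let $t=\varphi(a)$. Since $a$ affects $t$, we have $|\mathcal C_t|\ge2$. There are four cases.

*Case 1: $a=s$ is an item and $t=0$.* Here $s\notin F_0$, and $s\in X$ for some $X\in\mathcal C_0$. Apply the exchange axiom in $\mathcal C_0$ to $X,F_0,s$. In alternative (i), $F_0+s\in\mathcal C_0$. Then $\uparrow$ is effective and $s\to{\uparrow}$ is an arc. In alternative (ii), $F_0+s-s'\in\mathcal C_0$ for some $s'\in F_0\setminus X\subseteq F_0\setminus P_0$. By (3), $s\to s'$ is an arc.

*Case 2: $a=s$ is an item and $t$ is ordinary.* Here $s\notin F_t$, and $s\in E_t$ because move $s$ affects $t$. Suppose first that $|F_t|>|P_t|$. Lemma 8(a) and (2) give a misplaced item $s'\in F_t\setminus P_t$. Since $C_t\subseteq P_t$, Lemma 6 gives $F_t+s-s'\in\mathcal D_t$. So $s\to s'$ is an arc. If instead $|F_t|\le|P_t|$, then Lemmas 8(b) and 6 show that $\uparrow$ is effective and $F_t+s\in\mathcal D_t$. So $s\to{\uparrow}$ is an arc.

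*Case 3: $a={\uparrow}$ and $t=0$.* The feasible bundle $F_0$ does not have minimum size in $\mathcal C_0$, since buyer $0$ vetoes $\uparrow$. By Lemma 4(b), $F_0-s'\in\mathcal C_0$ for some $s'\in F_0$. Then $s'\notin P_0$, and ${\uparrow}\to s'$ is an arc by (3).

*Case 4: $a={\uparrow}$ and $t$ is ordinary.* By Lemma 8(c), $|F_t|>\max\{|P_t|,\ell_t\}$. Lemma 8(a) and (2) give a misplaced item $s'\in F_t\setminus P_t$. By Lemma 6, $F_t-s'\in\mathcal D_t$. So ${\uparrow}\to s'$ is an arc.

**Step 4: improving the score.** It follows that $H$ has a simple directed cycle $\Gamma$, of some length $n\ge2$. In particular, $\Gamma$ contains an item. Let $e_s\in\mathbb R^S$ be the unit vector of item $s$, let $e_\uparrow=0$, and let $\chi(F_t)$ be the incidence vector of $F_t$. Define
$$x_t=\chi(F_t)+\frac1n\sum_{\substack{(a\to a')\in\Gamma\\ \varphi(a)=t}}(e_a-e_{a'}).$$
For each arc in this sum, $\chi(F_t)+e_a-e_{a'}$ is the incidence vector of a member of $\mathcal A_t$. There are at most $n$ such arcs, so $x_t\in\operatorname{conv}\mathcal A_t$. The changes cancel around the cycle, so $\sum_tx_t=\mathbf 1$.

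The score extends to the linear function $\sum_{s\in L}x_{\varphi(s)}(s)$. The terms of items outside $\Gamma$ are unchanged. Let $s$ be an item on $\Gamma$, so that $s\notin F_{\varphi(s)}$. The arc leaving $s$ adds $1/n$ to $x_{\varphi(s)}(s)$. The arc entering $s$ subtracts $1/n$ from $x_t(s)$ for the buyer $t$ with $s\in F_t$, and this buyer is not $\varphi(s)$. Hence $(x_t)$ has a strictly larger score than $(F_t)$.

By (F4), some integral point of the same polytope also has a strictly larger score. Such a point is a partition of $S$ into members of the families $\mathcal A_t$. This contradicts the choice made in Step 1. ∎

### Proof of existence in Theorem 2

Start from the prices $\pi$. While some buyer demands more than one bundle, perform a move given by Proposition 9. The state remains sound.

No move is used twice. After move $s$, each family has $s$ in all of its members or in none. After $\uparrow$, each family has members of only one size. These properties pass to subfamilies, so a used move is never effective again.

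After at most $m+1$ moves, every buyer therefore demands exactly one bundle. This bundle is her witness, so it is feasible for her. The final prices are safe. ∎

## 6. Running time

Assume that the valuations are integer-valued. By (F5), we can find the set $S'$ of Section 4 by trying to delete the items one at a time. We can then compute $\pi$, which is a positive integer vector.

**Step sizes.** Put $\delta_i=(m+1)^{-i}$, and let the $i$-th move change prices by $\delta_i$. Before this move, all utilities are integer multiples of $\delta_{i-1}$. The move changes the difference between the utilities of two bundles by at most $m\delta_i<\delta_{i-1}$. It therefore acts on demand families as described in Section 5. Each price is lowered at most once, by at most $1/2$, so prices stay positive. Their denominators have $O(m\log(m+1))$ bits.

There are at most $m+1$ rounds, with $m+1$ candidate moves in each. In each round we perform any unused move that leaves the state sound, and we stop when there is none. Every effective move is unused, so by Proposition 9 we stop only when all demand families are singletons. It remains to show how to test soundness.

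**Cores.** An item lies in $P_t$ exactly when deleting it lowers the maximum utility of $t$. By (F5), we can compute $P_t$ and test whether a given bundle lies in $\mathcal C_t$.

**Smallest feasible supersets.** Given $t$ and $P\subseteq S$, put $K=(m+1)^2$ and consider the GS valuations
$$v_t'(X)=Kv_t(X)+(m+1)|X\cap P|,\qquad v_r'(X)=Kv_r(X)+|X|\quad(r\ne t).$$
In any allocation, the added terms total between $0$ and $m(m+1)<K$. So an optimal allocation $(F_r)$ for $v'$ is optimal for $v$. All optimal allocations for $v$ partition $S$, and among them $(F_r)$ maximizes
$$(m+1)|F_t\cap P|+m-|F_t|.$$
Thus, if some feasible bundle of $t$ contains $P$, then $F_t$ is a smallest such bundle. Taking $P=\emptyset$ gives $\mu_t$.

**Witnesses.** Compute a smallest feasible bundle $F\supseteq P_t$. By (1), buyer $0$ has a witness exactly when $F$ exists and lies in $\mathcal C_0$. An ordinary buyer $t$ has a witness exactly when $F$ exists, lies in $\mathcal C_t$, and has size $\max\{|P_t|,\mu_t\}$.

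All these steps take polynomial time. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 7. What is not settled here

We do not answer the question of [4] for arbitrary gross substitutes markets. Step 1 of Proposition 9 can keep one buyer inside her current demand family, while all other buyers rely on Lemmas 6 and 7. Allowing two exceptional buyers with overlapping interests would already cover all two-buyer matroid rank markets. These are the subject of a conjecture of Dütting and Végh studied in [2].
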